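# The optimal finite de Finetti theorem for spreadable states on the CAR algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crismale and Fidaleo proved that a state on the infinite CAR algebra is exchangeable if and only if it is conditionally i.i.d. over its tail algebra. We prove a finite version that assumes only spreadability and whose error has the optimal order in every parameter. For even states on $n$ fermionic sites of local dimension $d$, the worst-case trace distance from a $k$-site marginal to the mixtures of product states is, up to universal constants,
$$\min\Big\{1,\ \frac{kd}{n}\min\{\sqrt k,d\}\Big\}.$$
Without evenness, an additional term $\sqrt{k/n}$ is necessary and sufficient. A main ingredient is a finite Ryll-Nardzewski theorem with relative entropy error $O(d^2k^2/n^2)$.

## 1. Introduction

### Setting

Let $H=H_+\oplus H_-$ be the Fock space of $p\ge1$ fermionic modes, with parity operator $\Gamma$. Put $d=\dim H=2^p$, so that $\dim H_\pm=d/2$. Let $\mathfrak A_n$ be the CAR algebra of $n$ sites with $p$ modes each. We identify it with $B(H^{\otimes n})$ by the Jordan–Wigner representation: an operator $x\in B(H)$ of parity $|x|\in\{0,1\}$, placed at site $j$, is
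$$x^{(j)}=(\Gamma^{|x|})^{\otimes(j-1)}\otimes x\otimes 1^{\otimes(n-j)} .$$
Odd elements with disjoint supports anticommute. An even element commutes with every element of disjoint support.

Each injection $s:[k]\to[n]$ defines an embedding $\iota_s:\mathfrak A_k\to\mathfrak A_n$ by $\iota_s(x^{(j)})=x^{(s(j))}$. For a state $\varphi$ on $\mathfrak A_n$, let $\varphi_k$ be its restriction to the first $k$ sites. The state is

- *exchangeable* if $\varphi\circ\iota_s=\varphi_k$ for all $k$ and all injections $s$;
- *spreadable* if this holds for all increasing $s$;
- *even* if it vanishes on odd elements.

Exchangeability and spreadability are defined in the same way for ordinary tensor products and for random sequences. For finite $n$, spreadability is strictly weaker than exchangeability [11, 12].

Write $\delta(\varphi,\psi)=\frac12\|\varphi-\psi\|_1$. Let $\mathcal Q_k$ be the convex hull of all tensor powers $\sigma^{\otimes k}$ of states, and let $\mathcal P_k$ be the convex hull of those with $\sigma$ even. Both sets are compact. The set $\mathcal P_k$ consists of the mixtures of fermionic i.i.d. (Araki–Moriya) product states.

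### Previous results

*Infinite systems.* For $p=1$, Crismale and Fidaleo showed that the exchangeable states are the mixtures of even product states [5], and that they are the states that are conditionally i.i.d. over the tail algebra [6, Theorem 5.4]. Crismale, Del Vecchio and Rossi [4] showed that spreadability suffices; see also [1]. These results are qualitative.

*Finite fermionic systems.* To my knowledge, the best bound for general states is that of Krumnow, Zimborás and Eisert [12, Theorem 4]. For $n\geq6$ it reads
$$\delta(\varphi_k,\mathcal P_k)\le \frac{d^2(k-1)^{3/2}}{\sqrt3\,n}+\frac{d^2k}{n}.\tag{1}$$
They assume that $\varphi$ is even and spreadable, and in addition exchangeable on the observables that are even at every site. For the subclass of exchangeable Gaussian states, Negari et al. [14] obtain $O(pk/n)$.

*Finite exchangeable systems without grading.* Christandl, König, Mitchison and Renner [3] proved the bound $O(kd^2/n)$. It was recently improved as follows.

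**Theorem JWX** (Jeronimo, Wu and Xu [9, Theorem 1.3]). *If $\rho$ is an exchangeable state on the ordinary tensor product $(\mathbb C^d)^{\otimes n}$ and $2\le k\le n$, then $\delta(\rho_k,\mathcal Q_k)\le 4kd/n$.*

We use this theorem, and the appendix gives a short proof of it. For exchangeable sequences on $d$ letters, Stam's inequality [16] gives the relative entropy bound $(d-1)k(k-1)/\big(2(n-1)(n-k+1)\big)$; see [10].

### New results

**Theorem 1.** *Let $p\ge1$, $d=2^p$ and $2\le k\le n$. Put*
$$\varepsilon=\frac{kd}{n}\min\{\sqrt k,\,d\}.$$

*(a) Every even spreadable state on $\mathfrak A_n$ satisfies $\delta(\varphi_k,\mathcal P_k)\le8\varepsilon$.*

*(b) Every spreadable state on $\mathfrak A_n$ satisfies $\delta(\varphi_k,\mathcal P_k)\le8\varepsilon+\sqrt{k/n}$.*

*(c) Some even exchangeable state on $\mathfrak A_n$ has $\delta(\varphi_k,\mathcal P_k)\ge\frac1{48}\min\{1,\varepsilon\}$.*

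*(d) Some exchangeable state on $\mathfrak A_n$ has $\delta(\varphi_k,\mathcal P_k)\ge\frac12\sqrt{k/n}$.*

This determines the worst-case error up to universal constants for all $n,k,d$, for both symmetry classes, with or without evenness.

Part (a) drops a hypothesis of (1) and improves its order by the factor $\max\{\sqrt k,d\}$. For one mode per site, the setting of [6], the optimal rate for even states is $k/n$. The approximation therefore holds for all $k=o(n)$, whereas (1) requires $k=o(n^{2/3})$. Part (c) shows that the bound $O(kd/n)$ of Theorem JWX is false for fermions. Letting $n\to\infty$ in (b) recovers the de Finetti theorems of [4, 5, 6], as shown in Section 5.

The second result extends the bounds of Jeronimo–Wu–Xu and of Stam from exchangeable to spreadable systems, at the cost of constant factors when $k\le n/2$. We write $S$ for entropy and $D$ for relative entropy, with natural logarithms.

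**Theorem 2.** *Let $d\ge2$ be any integer, let $2\le k\le n$, and put $\eta=4k(k-1)/(n-k+1)^2$. Let $\rho$ be a spreadable state on the ordinary tensor product $(\mathbb C^d)^{\otimes n}$, and let $\bar\rho$ be its average over all permutations.*

*(a) For some $0\le r\le n-k$, the block $A=\{k+1,\dots,k+r\}$ satisfies*
$$D(\rho_k\|\bar\rho_k)\ \le\ \sum_{i=1}^kS(i|A)_\rho-S(1\dots k|A)_\rho\ \le\ (d^2-1)\eta .$$

*(b) $\delta(\rho_k,\mathcal Q_k)\le6kd/n$.*

*(c) If $P$ is the law of a spreadable sequence of length $n$ on $d$ letters, then $D(P_k\|Q)\le(d-1)\eta$ for some mixture $Q$ of i.i.d. laws.*

The first inequality in (a) gives a finite Ryll-Nardzewski theorem. The second is a finite form of conditional independence, with $A$ in the role of the tail.

We use standard entropy inequalities freely: strong subadditivity, concavity of conditional entropy, data processing, and the Pinsker and Golden–Thompson inequalities.

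When $k\le n/2$, we use the notation
$$n_2=\lfloor n/(2k)\rfloor,\qquad n_1=n-kn_2,\qquad\text{so that}\quad n_1n_2\ge n^2/(8k).\tag{2}$$

## 2. Proof of Theorem 2

The key lemma says that an outside system cannot know much more about one site of a symmetric block than the other sites of the block do.

**Lemma 3.** *Let $R$ be a finite-dimensional system. Let $\tau$ be a state on $(\mathbb C^d)^{\otimes m}\otimes R$ that is invariant under permutations of the $m$ sites. Call one site $0$, and let $A$ be the other $m-1$ sites. Then*
$$S(0|A)\le S(0|R)+\log\Big(1+\frac{d^2-1}{m}\Big).$$
*For classical random variables, $d^2$ can be replaced by $d$.*

*Proof.* Let $F_j$ swap the sites $0$ and $j$, and put $K=d+\sum_{j\in A}F_j$. The sum is a Jucys–Murphy element, so its eigenvalues are contents of boxes of Young diagrams [15]. By Schur–Weyl duality these diagrams have at most $d$ rows. Hence $K\ge1$. Put $\ell=\operatorname{Tr}(\tau\log K)$.

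*Upper bound on $S(0|A)$.* We have $\operatorname{Tr}_0K=(d^2+m-1)1_A$. The Gibbs variational principle and Golden–Thompson give
$$S(0|A)+\ell\le\log\operatorname{Tr}e^{\log\tau_A+\log K}\le\log\operatorname{Tr}\big((1_0\otimes\tau_A)K\big)=\log(d^2+m-1).\tag{3}$$
If $\tau_A$ is singular, use $\tau_A+t1$ and let $t\downarrow0$.

*Lower bound on $S(0|R)$.* Let $\psi=(\sqrt\tau\otimes1)\sum_i|i\rangle|i\rangle$ be the canonical purification in a product basis, and mark the purifying systems with primes. As in [3, Lemma II.5], $\psi$ is invariant under simultaneous permutations of the sites and their primed copies.

Thus $F_j\psi=F_j'\psi$, and so $K\psi=K'\psi$, where $K'=d+\sum_jF_j'$. Since $K$ and $K'$ commute, $f(K)\psi=f(K')\psi$ for every function $f$. In particular $\langle\psi,(\log K')\psi\rangle=\ell$.

Let $\Pi$ be the projection onto the symmetric subspace of the $m$ doubled sites, and let $\Pi_A$ be the corresponding projection on $AA'$. Then
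$$\Pi=\frac1m\Big(1+\sum_{j\in A}F_jF_j'\Big)\Pi_A,\qquad\text{so}\qquad\operatorname{Tr}_0\Pi=\frac1mK'\Pi_A .$$
Here only the unprimed system $0$ is traced out. Note that $K'$ commutes with $\Pi_A$.

The marginal $\omega$ of $\psi$ on $00'AA'$ is supported under $\Pi$. By data processing,
$$-S(\omega)=D(\omega\|\Pi)\ge D(\operatorname{Tr}_0\omega\,\|\operatorname{Tr}_0\Pi)=-S(\operatorname{Tr}_0\omega)-\ell+\log m .$$
Strong subadditivity and purity of $\psi$ now give
$$S(0|R)\ge S(0|RR')=S(\operatorname{Tr}_0\omega)-S(\omega)\ge\log m-\ell.\tag{4}$$
Combining (3) and (4) proves the quantum statement.

*Classical case.* Let $N_x$ count the occurrences of the letter $x$ among the $m$ sites, and put $\ell=\mathbb E\log N_{X_0}$. Given $N$ and $R$, the law of $X_0$ is $N/m$. So $S(0|R)\ge S(0|R,N)=\log m-\ell$.

Let $N^A_x$ be the counts within $A$. Then $q(x|A)=(N^A_x+1)/(m-1+d)$ is a probability kernel, so
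$$S(0|A)\le-\mathbb E\log q(X_0|A)=\log(m-1+d)-\ell.\qquad\square$$

**Proof of Theorem 2.** (a) Put $h_j=S(\rho_{j+1})-S(\rho_j)$ for $0\le j<n$, with $S(\rho_0)=0$. By spreadability, $h_j$ is the conditional entropy of any site given any $j$ other sites. By strong subadditivity, $h_j$ is nonincreasing.

Fix $1\le m\le n$. Let $\tau$ be the average of $\rho$ over permutations of the first $m$ sites, and let $R$ be the last $n-m$ sites. The marginal of $\tau$ on $R$ and any one of the first $m$ sites is $\rho_{n-m+1}$. Hence $S(0|R)_\tau=h_{n-m}$. By concavity, the conditional entropy in $\tau$ of one of the first $m$ sites given the other $m-1$ is at least $h_{m-1}$. Lemma 3 therefore gives
$$h_{m-1}-h_{n-m}\le\frac{d^2-1}{m}.\tag{5}$$

We now use a chain-rule and pigeonhole argument of the kind found in [2, 7]. With the trivial bound $2\log d$ in place of (5), it would give only $O(k^2\log d/n)$.

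The middle expression in (a) equals
$$C_r=\sum_{j=1}^{k-1}(h_r-h_{r+j}).$$
Put $N=n-k+3$, let $m$ be an integer nearest to $N/4$, and put $L=N-2m$. Then $m,L\ge1$ and
$$mL=\frac{N^2}8-2\Big(m-\frac N4\Big)^2\ge\frac{N^2-4}{8}\ge\frac{(n-k+1)^2}{8}.$$
Let $r$ run over the $L$ integers from $m-1$ to $n-m-k+1$. Telescoping and monotonicity give
$$\sum_r(h_r-h_{r+j})\le j\,(h_{m-1}-h_{n-m})\qquad(1\le j<k).$$
By (5), some $r$ in this range satisfies
$$C_r\le\binom k2\frac{d^2-1}{mL}\le(d^2-1)\eta .$$

Let $\omega=\rho_{k+r}$, and let $\tilde\omega$ be its average over permutations of the first $k$ sites. For each $i\le k$, both states have marginal $\rho_{r+1}$ on $\{i\}\cup A$. Since $\log\tilde\omega$ is invariant under these permutations,
$$D(\omega\|\tilde\omega)=S(\tilde\omega)-S(\omega)=S(1\dots k|A)_{\tilde\omega}-S(1\dots k|A)_\omega\le C_r .$$
The last step is strong subadditivity for $\tilde\omega$. By spreadability, the symmetrization of $\rho_k$ is $\bar\rho_k$. Tracing out $A$ proves (a).

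(b) We may assume $k\le n/12$, since otherwise the bound exceeds $1$. By Pinsker's inequality and Theorem JWX applied to $\bar\rho$,
$$\delta(\rho_k,\mathcal Q_k)\le\frac{\sqrt2\,kd}{n-k+1}+\frac{4kd}n\le\frac{6kd}n .$$

(c) The classical part of Lemma 3 gives $C_r\le(d-1)\eta$ for some $r$. Given $A$, the variables $X_1,\dots,X_k$ have a common conditional law $Q_A$, by spreadability. Hence
$$C_r=\mathbb E\,D(P_{1\dots k|A}\|Q_A^{\otimes k})\ge D(P_k\|\mathbb E\,Q_A^{\otimes k}).\qquad\square$$

## 3. The fermionic upper bounds

Let $\theta_j$ be conjugation by $\Gamma^{(j)}$, and put $E_j=\frac12(\mathrm{id}+\theta_j)$. Let $E=\prod_jE_j$, the product being over all sites of the algebra in question. This is the trace-preserving conditional expectation onto the observables that are even at every site.

For an even state $\varphi$,
$$\delta(\varphi_k,\varphi_k\circ E)=\tfrac12\sup_X|\varphi_k(X-EX)|,\tag{6}$$
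where $X$ runs over the even self-adjoint contractions in $\mathfrak A_k$. We bound (6) in two ways.

### 3.1 The bound used for $k\le d^2$

The placement of copies below is taken from [12, Lemma 3]. We gain a factor $d$ by estimating all matrix entries together.

**Proposition 4.** *If $\varphi$ is even and spreadable, then $\delta(\varphi_k,\varphi_k\circ E)\le\sqrt2\,dk^{3/2}/n$.*

*Proof.* We may assume $k\le n/2$. For $X$ as in (6), write
$$X-EX=\sum_{j=1}^kT_j,\qquad T_j=(\mathrm{id}-E_j)E_1\cdots E_{j-1}X .$$
Fix $j$. The element $T=T_j$ is an even contraction with $\theta_j(T)=-T$. Let $e_{ab}$ be the matrix units of a homogeneous orthonormal basis of $H$. Then
$$T=\sum_{a,b}e_{ab}^{(j)}y_{ab},$$
where $a,b$ have opposite parities and each $y_{ab}$ is an odd element supported on the other $k-1$ sites.

The projections $e^{(j)}_{bb}$ commute with the algebra of the other sites. Therefore
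$$e_{bb}^{(j)}T^*Te_{bb}^{(j)}=e_{bb}^{(j)}\sum_ay_{ab}^*y_{ab},\qquad e_{aa}^{(j)}TT^*e_{aa}^{(j)}=e_{aa}^{(j)}\sum_by_{ab}y_{ab}^* .$$
That algebra is simple, so $y\mapsto e^{(j)}_{bb}y$ is isometric on it. Both sums on the right thus have norm at most $1$, and
$$\sum_{a,b}\{y_{ab}^*,y_{ab}\}\le2d,\tag{7}$$
where braces denote the anticommutator.

Take $n_1,n_2$ from (2). In $[n]$, place from left to right $n_2$ disjoint blocks of length $j-1$, a set $U$ of $n_1$ sites, and $n_2$ disjoint blocks of length $k-j$. Let $y_{ab}^v$ be the copy of $y_{ab}$ on the $v$-th left block and the $v$-th right block. Put
$$Q_{ab}=\sum_{u\in U}e_{ab}^{(u)},\qquad Y_{ab}=\sum_{v=1}^{n_2}y_{ab}^v .$$
Spreadability gives $n_1n_2\,\varphi_k(T)=\sum_{a,b}\varphi(Q_{ab}Y_{ab})$.

Odd elements with disjoint supports anticommute. Using this and (7),
$$\sum_{a,b}Q_{ab}Q_{ab}^*=\sum_{a\text{ even},\,b\text{ odd}}\{Q_{ab},Q_{ba}\}=\frac{n_1d}2,\qquad
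\sum_{a,b}Y_{ab}^*Y_{ab}\le\sum_{a,b}\{Y_{ab}^*,Y_{ab}\}\le2dn_2 .$$
By Cauchy–Schwarz, $|\varphi_k(T)|\le d/\sqrt{n_1n_2}\le\sqrt{8k}\,d/n$. Sum over $j$ and use (6). $\square$

### 3.2 The bound used for $k\ge d^2$

Here we apply the exclusion principle to the square root of the density. Give each $\mathfrak A_m$ the inner product $\langle x,y\rangle=\operatorname{tr}(x^*y)$, where $\operatorname{tr}$ is the normalized trace. Densities in this subsection are taken with respect to $\operatorname{tr}$.

The $E_i$ are commuting orthogonal projections on this Hilbert space. For $I\subset[m]$, the operator $N_I=\sum_{i\in I}(\mathrm{id}-E_i)$ counts the odd sites in $I$.

**Lemma 5.** *Let $\varphi$ be spreadable on $\mathfrak A_n$, let $m=\lceil n/2\rceil$, and let $\xi$ be the square root of the density of $\varphi_m$. Then $\langle\xi,N_{[m]}\xi\rangle\le d^2/2$.*

*Proof.* Fix $j\in[m]$ and put $U=\{j,\dots,j+n-m\}$, so that $|U|\ge m$. Let $\tau$ be the average of $\varphi$ over the automorphisms of $\mathfrak A_n$ that permute the sites of $U$. Let $\zeta$ be the square root of its density. It is a unit vector fixed by these automorphisms.

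The $d^2$ Majorana monomials $\gamma_w$ form an orthonormal basis of $B(H)$, and $d^2/2$ of them are odd. The products $\gamma_{w_1}^{(1)}\cdots\gamma_{w_n}^{(n)}$ form an orthonormal basis of $\mathfrak A_n$.

Suppose such a product carries the same odd monomial at two sites of $U$. The transposition of these sites sends it to its negative, so it is orthogonal to $\zeta$. Every product occurring in $\zeta$ therefore has at most $d^2/2$ odd sites in $U$. By symmetry,
$$\|(\mathrm{id}-E_j)\zeta\|_2^2\le\frac{d^2}{2|U|}\le\frac{d^2}{2m}.$$

Define $s:[m]\to[n]$ by $s(i)=i$ for $i\le j$ and $s(i)=i+n-m$ for $i>j$. For every permutation $\pi$ of $U$, the map $\pi\circ s$ is increasing. Hence $\tau\circ\iota_s=\varphi_m$, and also $\tau\circ\theta_j\circ\iota_s=\varphi_m\circ\theta_j$.

The affinity $\operatorname{tr}(\sqrt\alpha\sqrt\beta)$ of two states does not decrease under restriction to a unital subalgebra [13, 17]. So $\langle\xi,\theta_j\xi\rangle\ge\langle\zeta,\theta_j\zeta\rangle$. For a unit vector $x$ we have $\langle x,\theta_jx\rangle=1-2\|(\mathrm{id}-E_j)x\|_2^2$. It follows that $\|(\mathrm{id}-E_j)\xi\|_2^2\le d^2/(2m)$. Sum over $j$. $\square$

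**Proposition 6.** *If $\varphi$ is even and spreadable, then $\delta(\varphi_k,\varphi_k\circ E)\le3d^2k/n$.*

*Proof.* Take $m$ and $\xi$ from Lemma 5. We may assume $k\le m$. Put $t=k/m\le2k/n$ and $\nu=\langle\xi,N_{[m]}\xi\rangle\le d^2/2$.

Let $T=X-EX$ with $X$ as in (6). Then $T$ is even and self-adjoint, $ET=0$, and $\|T\|\le2$. For a $k$-subset $I\subset[m]$, let $T_I$ be left multiplication by the increasing copy of $T$ on $I$. By spreadability, $\varphi_k(T)=\langle\xi,T_I\xi\rangle$.

Let $P_0,P_1,P_2$ be the spectral projections of $N_I$ for the values $0$, $1$ and $\ge2$. We use three facts.

- $P_0T_IP_0=0$, because $ET=0$.
- $P_1T_IP_0=0$, because $T$ is even and so $T_I$ commutes with $(-1)^{N_I}=\prod_{i\in I}\theta_i$.
- $T_I$ commutes with $W=(N_{[m]\setminus I}+2)^{1/2}$, because it commutes with $\theta_i$ for $i\notin I$.

They give
$$\varphi_k(T)=\langle(1-P_0)\xi,T_I(1-P_0)\xi\rangle+2\operatorname{Re}\langle W^{-1}P_2\xi,\,T_IWP_0\xi\rangle .$$
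Since $\|W\xi\|_2^2\le\nu+2\le d^2$, we obtain
$$\tfrac12|\varphi_k(T)|\le\langle\xi,N_I\xi\rangle+2d\,\|W^{-1}P_2\xi\|_2 .\tag{8}$$

Now choose $I$ uniformly at random. The first term of (8) has mean $t\nu\le td^2/2$.

For the second term, decompose $\xi$ orthogonally according to its set $F$ of odd sites. Write $f=|F|$ and $s=|F\cap I|$. On this component, $W^{-2}P_2$ is the scalar $\mathbf 1_{s\ge2}/(f-s+2)$, which vanishes if $f<2$. For $2\le s\le f$ we have $\binom s2(f-s+2)\ge f$. Hence, for $f\geq2$,
$$\mathbb E\,\frac{\mathbf 1_{s\ge2}}{f-s+2}\le\frac1f\,\mathbb E\binom s2=\frac{f-1}2\cdot\frac{k(k-1)}{m(m-1)}\le\frac{ft^2}2 .$$
Therefore $\mathbb E\|W^{-1}P_2\xi\|_2^2\le\nu t^2/2\le t^2d^2/4$. Averaging (8) gives
$$\tfrac12|\varphi_k(T)|\le\tfrac32td^2\le3d^2k/n.\qquad\square$$

### 3.3 Proof of Theorem 1(a) and (b)

(a) Even one-site operators carry no Jordan–Wigner string. So $\varphi\circ E$ is a spreadable state on the *ordinary* tensor product $B(H)^{\otimes n}$, and its $k$-site marginal is $\varphi_k\circ E$.

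By Theorem 2(b), this marginal is within $6kd/n$ of some $\chi\in\mathcal Q_k$. It is then also within $6kd/n$ of $\chi\circ E$, which lies in $\mathcal P_k$. By Propositions 4 and 6, and since $\min\{\sqrt k,d\}\ge\sqrt2$,
$$\delta(\varphi_k,\mathcal P_k)\le\frac{6kd}n+3\varepsilon\le(3\sqrt2+3)\varepsilon\le8\varepsilon .$$

(b) Put $\varphi^+=\frac12(\varphi+\varphi\circ\theta_1\cdots\theta_n)$. This state is even and spreadable. Moreover $\delta(\varphi_k,\varphi_k^+)=\frac12\sup|\varphi_k(T)|$, where $T$ runs over the odd self-adjoint contractions in $\mathfrak A_k$.

Place $q=\lfloor n/k\rfloor\ge n/(2k)$ copies of $T$ on disjoint intervals. They anticommute, so their sum has square at most $q$. Thus $q|\varphi_k(T)|\le\sqrt q$, which gives $\delta(\varphi_k,\varphi_k^+)\le\sqrt{k/n}$. Now apply (a) to $\varphi^+$. $\square$

## 4. The lower bounds

### Proof of Theorem 1(c)

Put
$$a=\min\{d/2,\lfloor\sqrt{k/2}\rfloor\},\qquad M=ad/2,\qquad N=\max\{n,2kM\}.$$
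Then $a\ge1$, $a^2\le k/2$ and $a\ge\frac13\min\{\sqrt k,d\}$. We construct an even exchangeable state on $N$ sites with
$$\delta(\varphi_k,\mathcal P_k)\ge\frac{kM}{8N}.\tag{9}$$
Its restriction to $n$ sites proves (c), because
$$\frac{kM}{8N}=\min\Big\{\frac{kad}{16n},\frac1{16}\Big\}\ge\frac{\min\{1,\varepsilon\}}{48}.$$

*The state.* Attach an ungraded ancilla $\mathbb C^a$ to each site. Choose orthonormal vectors $e_1,\dots,e_a\in H_+$ and put $u=a^{-1/2}\sum_ie_i\otimes|i\rangle$. Let $f_1,\dots,f_M$ be an orthonormal basis of $H_-\otimes\mathbb C^a$.

For an injection $s:[M]\to[N]$, let $v_s$ be the product vector with $f_g$ at site $s(g)$ for each $g$, and $u$ at all other sites. Let $\operatorname{inv}(s)$ be the number of inversions of $s$. Let $\Psi$ be the unit vector proportional to
$$\sum_s(-1)^{\operatorname{inv}(s)}v_s .$$
Tracing out the ancillas gives a state $\varphi$ on $\mathfrak A_N$. It is even, because $\Psi$ has definite parity.

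In the Jordan–Wigner representation, the transposition of two adjacent sites is implemented by the graded flip $v\otimes w\mapsto(-1)^{|v||w|}w\otimes v$. Combine it with the ordinary flip of the two ancillas. The resulting unitary sends $v_s$ to $\pm v_{s'}$, where $s'$ is $s$ followed by the transposition. The sign is negative exactly when both sites lie in the range of $s$, which is exactly when $\operatorname{inv}(s')$ and $\operatorname{inv}(s)$ have different parities. So $\Psi$ is fixed, and $\varphi$ is exchangeable.

*The sector with one odd site.* Let $\Pi$ be the projection onto the subspace where exactly one of the first $k$ sites lies in $H_-$. Put $w=\|\Pi\Psi\|^2$. For a uniformly random injection $s$, let $Z$ be the number of $g$ with $s(g)\le k$. Then
$$w=\mathbb P(Z=1)\ge\mathbb EZ-\mathbb E[Z(Z-1)]\ge\frac{kM}N-\Big(\frac{kM}N\Big)^2\ge\frac{kM}{2N}.\tag{10}$$

If $g$ is the only index with $s(g)\le k$, then $\operatorname{inv}(s)$ does not depend on the position of $s(g)$ within $[k]$. Therefore
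$$\Pi\Psi=\sum_{g=1}^MW_g\otimes\Phi_g,\qquad W_g=k^{-1/2}\sum_{j=1}^ku^{\otimes(j-1)}\otimes f_g\otimes u^{\otimes(k-j)} .$$
The vectors $\Phi_g$ have equal norms. They are mutually orthogonal, since $\Phi_g$ contains each of $f_1,\dots,f_M$ except $f_g$. So the compression by $\Pi$ of the density matrix of $\varphi_k$ is $w\omega$, where
$$\omega=\frac1M\sum_g\operatorname{Tr}_{\rm anc}|W_g\rangle\langle W_g| .$$

*The witness.* Let $P\le\Pi$ be the support projection of $\omega$. The $k$ ancillas have total dimension $a^k$, so $\operatorname{Tr}P\le Ma^k$.

Put $\sigma_+=a^{-1}\sum_i|e_i\rangle\langle e_i|$, and let $\sigma_-$ be the maximally mixed state on $H_-$. Then
$$E\omega=\frac1k\sum_{j=1}^k\sigma_+^{\otimes(j-1)}\otimes\sigma_-\otimes\sigma_+^{\otimes(k-j)} .$$
The summands have orthogonal supports, so $\|E\omega\|=2/(kda^{k-1})$. Consequently
$$\operatorname{Tr}(P\,E\omega)\le\frac{2Ma^k}{kda^{k-1}}=\frac{a^2}k\le\frac12 .$$

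Both $P$ and $EP$ are supported under $\Pi$. Hence $T=P-EP$ satisfies
$$\varphi_k(T)=w\big(1-\operatorname{Tr}(P\,E\omega)\big)\ge w/2 .$$
Also $\|T\|\le1$, and every state in $\mathcal P_k$ is $E$-invariant and so vanishes on $T$. Thus $\delta(\varphi_k,\mathcal P_k)\ge w/4$. With (10), this proves (9). $\square$

### Proof of Theorem 1(d)

Let $c_j$ annihilate the first mode at site $j$, and let $\Omega$ be the Fock vacuum. The unit vector
$$2^{-1/2}\Big(\Omega+n^{-1/2}\sum_{j=1}^nc_j^*\Omega\Big)$$
defines an exchangeable state $\varphi$. The odd self-adjoint element $T=k^{-1/2}\sum_{j\le k}(c_j+c_j^*)$ satisfies $T^2=1$ and $\varphi(T)=\sqrt{k/n}$. Every state in $\mathcal P_k$ vanishes on $T$. $\square$

## 5. The infinite theorem as a limit

We check that Theorem 1 contains the known infinite results [4, 5, 6].

**Corollary 7.** *For a state $\varphi$ on $\mathfrak A_\infty=\overline{\bigcup_n\mathfrak A_n}$, the following are equivalent.*

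1. *$\varphi$ is spreadable.*
2. *$\varphi=\int\sigma^{\otimes\infty}d\mu(\sigma)$ for a probability measure $\mu$ on the even one-site states.*
3. *$\varphi$ is conditionally i.i.d. over its tail algebra, in the sense of [6, Definition 4.1].*
4. *$\varphi$ is exchangeable.*

*Proof.* (1)⇒(2). Letting $n\to\infty$ in Theorem 1(b) gives $\varphi_k=\int\sigma^{\otimes k}d\mu_k$ for every $k$. Take a weak limit point $\mu$ of the measures $\mu_k$.

(2)⇒(3). Let $(\pi,\Omega)$ be the direct integral over $\mu$ of the GNS representations $(\pi_\sigma,\Omega_\sigma)$ of the product states. Let $\mathcal Z=L^\infty(\mu)$ be the diagonal algebra.

For even $x\in B(H)$, the averages $m^{-1}\sum_{j=m+1}^{2m}\pi(x^{(j)})$ converge strongly to the function $\sigma\mapsto\sigma(x)$. This follows from the $O(1/m)$ variance bound on local vectors in each fibre, and dominated convergence. These functions separate the even states. So $\mathcal Z$ is contained in the tail algebra, $\Omega$ is cyclic, and $\pi$ is the GNS representation of $\varphi$.

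The formula $\mathcal E(Y)(\sigma)=\langle\Omega_\sigma,Y_\sigma\Omega_\sigma\rangle$ defines a normal, state-preserving conditional expectation of $\pi(\mathfrak A_\infty)''$ onto $\mathcal Z$. For $A,B\in\pi(\mathfrak A_m)$ and a local element $Y$ supported beyond site $m$,
$$\mathcal E(A^*YB)=\mathcal E(A^*B)\,\mathcal E(Y).$$
Indeed, an even $Y$ commutes with $B$, and for odd $Y$ both sides vanish. By normality, this identity holds for every $Y$ in the tail algebra and all local $A,B$. It forces $Y=\mathcal E(Y)$, so the tail algebra is $\mathcal Z$. Conditional independence and identical distribution now hold fibre by fibre.

(3)⇒(4). For an injection $s$, the conditional expectation of $x_1^{(s(1))}\cdots x_k^{(s(k))}$ factors into terms that do not depend on $s$.

(4)⇒(1) is immediate. $\square$

## Appendix. Proof of Theorem JWX

This result and its method, two-sided argmax rounding combined with a symmetry test, are due to [9]. We include a proof for completeness.

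We may assume $k\le n/2$. Purify $\rho$ by a vector $\Psi\in\operatorname{Sym}^n(V)$, where $\dim V=d^2$. By minimax and contractivity of the partial trace, it suffices to show that for every operator $0\le M\le1$ on $V^{\otimes k}$ there is a unit vector $u\in V$ with
$$\langle\Psi,(M\otimes1)\Psi\rangle\le\langle u^{\otimes k},Mu^{\otimes k}\rangle+4kd/n .$$

Take $n_1,n_2$ from (2). Put $\beta=d/\sqrt{n_1n_2}$ and $t=1/(\beta\sqrt k)$. On $V\otimes V^{\otimes k}$ define
$$G=1\otimes M-t\sum_{j=1}^k(1-F_{0j}),$$
where $F_{0j}$ swaps the first factor with the $j$-th factor of $V^{\otimes k}$.

Let $\bar G$ be the average of the $n_1n_2$ copies of $G$ acting on $\operatorname{Sym}^{n_1}(V)\otimes\operatorname{Sym}^{n_2}(V^{\otimes k})$. This space contains $\Psi$, and all swaps fix $\Psi$. So the top eigenvalue $\lambda$ of $\bar G$ is at least $\langle\Psi,(M\otimes1)\Psi\rangle$.

Let $\psi$ be a top eigenvector. Choose unit vectors $u\in V$ and $w\in V^{\otimes k}$ maximizing $|\langle u^{\otimes n_1}\otimes w^{\otimes n_2},\psi\rangle|$, and rescale $\psi$ so that this inner product is $1$. Contracting $\psi$ with $u^{\otimes(n_1-1)}\otimes w^{\otimes(n_2-1)}$ gives a vector $u\otimes w+Z$. First-order optimality says that $Z\in u^\perp\otimes w^\perp$.

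For $v\perp u$ and $z\perp w$, maximality gives
$$\operatorname{Re}\langle(u+v)^{\otimes n_1}\otimes(w+z)^{\otimes n_2},\psi\rangle\le(1+\|v\|^2)^{n_1/2}(1+\|z\|^2)^{n_2/2}.$$
Take the second-order terms, and average the resulting inequalities for $(v,z)$ and $(iv,-iz)$. The terms on the left that are quadratic in $v$ alone or in $z$ alone cancel, leaving
$$n_1n_2\operatorname{Re}\langle v\otimes z,Z\rangle\le\tfrac12\big(n_1\|v\|^2+n_2\|z\|^2\big).$$
So each Schmidt coefficient of $Z$ is at most $(n_1n_2)^{-1/2}$. There are at most $d^2$ of them, and hence $\|Z\|\le\beta$.

Let $q_j$ be the projection onto $u^\perp$ in factor $j$, and put $x=\sum_{j=1}^k\|q_jw\|^2$. Since $1-|\langle u^{\otimes k},w\rangle|^2\le x$, we have $\langle w,Mw\rangle\le\langle u^{\otimes k},Mu^{\otimes k}\rangle+\sqrt x$. Also $\|q_0F_{0j}(u\otimes w)\|=\|q_jw\|$. Pairing the eigenvalue equation with $u^{\otimes n_1}\otimes w^{\otimes n_2}$ gives
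$$\lambda=\langle u\otimes w,G(u\otimes w+Z)\rangle\le\langle w,Mw\rangle-tx+t\beta\sqrt{kx}\le\langle u^{\otimes k},Mu^{\otimes k}\rangle+2\sqrt x-tx .$$
Finally, $2\sqrt x-tx\le1/t=\beta\sqrt k\le\sqrt8\,kd/n$. $\square$
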